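\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\title[Toric special weak Fano manifolds deform to Fano manifolds]
{A uniform proof that toric special weak Fano manifolds
deform to Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

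\begin{document}

\begin{abstract}
We give a short proof of Sato's theorem on deformations of smooth toric
special weak Fano $4$-folds, without classifying them. A single family,
written in Cox coordinates, removes all the crepant contractions at once.
It follows that every smooth toric special weak Fano manifold, of any
dimension, deforms to a Fano manifold. For $4$-folds which are not direct
products, this Fano manifold can be taken toric, with at most four exceptions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hirzebruch surface $F_2$ fails to be a del Pezzo surface only because of
its $(-2)$-curve, and this curve disappears when $F_2$ is deformed to
$\PP^1\times\PP^1$. The following notion, due to Minagawa, describes the same
behavior in any dimension.

\begin{defn}
A weak Fano manifold $X$ over $\CC$ is a {\em weakened} Fano manifold if it is
not Fano, but is the central fiber of a smooth proper family
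$\cX\to\Delta$ over a disc whose fibers $\cX_t$, $t\ne0$, are all Fano.
\end{defn}

Minagawa characterized weakened Fano $3$-folds by their crepant contractions,
and Sato used this to list the toric ones (see \cite[Section 4]{sato3}).
Four-dimensional examples appear in \cite{satojump}. In \cite{sato}, Sato
defined toric {\em special} weak Fano manifolds (Definition \ref{special}) and
gave a list $\cZ_1,\ldots,\cZ_{26}$ of those of dimension $4$ which are not
direct products. His main theorem \cite[Theorem 5.3]{sato} states that a special
$4$-fold other than $\cZ_{18},\cZ_{21},\cZ_{23},\cZ_{25},\cZ_{26}$ is
deformation equivalent to a toric Fano manifold, and is weakened Fano if it
also differs from $\cZ_{12}$ and $\cZ_{13}$. The list is obtained from the
classifications of toric weak del Pezzo surfaces, toric Fano $3$-folds and
toric weakened Fano $3$-folds, and its members are then deformed one by one.

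We prove the following stronger statements without any of these
classifications.

\begin{thm}[Theorem \ref{main} (1)]
In every dimension, a smooth toric special weak Fano manifold is a weakened
Fano manifold.
\end{thm}

\begin{thm}[Theorem \ref{main} (2)]
Let $X$ be a smooth toric special weak Fano $4$-fold which is not a direct
product and is none of $\cZ_{18},\cZ_{21},\cZ_{23},\cZ_{25}$. Then $X$ is the
central fiber of a one-parameter family whose other fibers are toric Fano
manifolds.
\end{thm}

Two points in \cite{sato} need correction. First, the main theorem there is
worded so as to include direct products, and for some products the word
``toric'' must be dropped from its conclusion. Theorem \ref{main} gives the
toric conclusion for all the products for which it is true
(Remark \ref{products}). Second, we neither use nor reprove the list of $26$
varieties: $\cZ_{26}$ is not special, and at least two special $4$-folds are
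missing (Remark \ref{z26} and Example \ref{missing}).

Our family has one equation $aq-bp=t\mu$ for each crepant contraction, where
$\mu$ is a monomial. A single such equation is a case of the trinomial
deformations of Laface and Melo \cite{laface}, which are the ones used in
\cite{sato} and go back to Mavlyutov \cite{mav} and Ilten and Vollmert
\cite{iv}. We impose all the equations together, and we prove that the general
fiber is Fano without identifying it. The reason is that $p$ and $q$ have no
common zero when $t\neq0$.

Section \ref{prelim} fixes notation. In Section \ref{structure}, we show by
convexity that each $\mu$ is a product of at most two variables. In Section
\ref{fourfolds}, we find the $4$-folds for which two variables occur; these are
the exceptions. Section \ref{deform} constructs the family and proves the
theorems.

\section{Preliminaries}\label{prelim}

We work over $\CC$ and refer to \cite{cls} for toric geometry. Let
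$X=X_\Sigma$ be a smooth projective toric $d$-fold, with dual lattices $N$ and
$M$. Let $G\subset N$ be the set of primitive generators of the rays of
$\Sigma$, and $D_v$ the divisor of $v\in G$. Two distinct elements of $G$ are
{\em adjacent} if they span a cone of $\Sigma$, and {\em non-adjacent}
otherwise.

Each $n\in N$ is uniquely a sum $v_1+\cdots+v_r$ of elements of $G$ lying in
one cone of $\Sigma$, with repetitions allowed. We call this the {\em normal
form} of $n$. Its length is $r=h(n)$, where $h\colon N_\RR\to\RR$ is linear on
each cone and equal to $1$ on $G$. In particular,
\[
\{n\in N\mid h(n)\le 1\}=G\cup\{0\}.
\]
We call $X$ {\em weak Fano} if $-K_X$ is nef, that is, if $h$ is convex. Then
$P:=\{h\le1\}$ is the convex hull of $G$, and $\Sigma$ triangulates each proper
face of $P$.

A relation $\sum c_vv=0$ among the elements of $G$ is identified with the
numerical $1$-cycle having intersection number $c_v$ with $D_v$. In a relation
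written with two sides, the left side is counted positively. A {\em primitive
collection} is a minimal subset of $G$ which spans no cone, and its {\em
primitive relation} equates its sum with the normal form of that sum.

\begin{thm}[\cite{reid}, \cite{bat1}; see also \cite{cas1}]\label{reid}
The cone $\NE(X)$ is generated by the primitive relations. Suppose that
$x_1+x_2=2x$ is a primitive relation spanning an extremal ray. If
$\tau\in\Sigma$ contains none of $x,x_1,x_2$ and
$\langle x\rangle+\tau\in\Sigma$, then $\langle x,x_i\rangle+\tau\in\Sigma$ for
$i=1,2$.
\end{thm}

We also use the quotient construction (\cite{cox}, \cite[Chapters 5 and
14]{cls}). The Cox ring $\CC[T_v\mid v\in G]$ is graded by
$\deg T_v=[D_v]\in\Pic(X)$, so the torus $H:=\Hom(\Pic(X),\CC^*)$ acts on
$\CC^G$. Let $U\subset\CC^G$ be the set of points at which
$\{v\mid T_v=0\}$ spans a cone. Then $H$ acts freely on $U$, and $X=U/H$. For
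any ample class $A$, the set $U$ is the $A$-semistable locus: it consists of the
points where some monomial of degree $nA$, $n>0$, does not vanish.

\section{Toric special weak Fano manifolds}\label{structure}

\begin{defn}[{\cite[Definitions 3.2 and 3.3]{sato}}]\label{special}
Let $X$ be a smooth toric weak Fano $d$-fold. An element $x\in G$ is {\em
special} if there are an extremal primitive relation
\[
r_x\colon\quad x_1+x_2=2x
\]
and an element $m\in M$ such that $m\ge-1$ on $G$,
$m(x)=m(x_1)=m(x_2)=-1$, and $m$ vanishes on
\[
Y:=\{y\in G\setminus\{x_1,x_2\}\mid y\mbox{ is adjacent to }x\}.
\]
We call $X$ {\em special} if it is not Fano and every $K_X$-trivial extremal
ray is spanned by $r_x$ for some special $x$.
\end{defn}

Sato also requires that the contraction of $r_x$ map $D_x$ onto a weak Fano
manifold. We do not need this condition.

For the rest of this section $X$ is special. For a special $x$, put
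\begin{gather*}
e:=x_1-x,\qquad \Pi:=\RR x+\RR e,\qquad L:=P\cap\{m=-1\},\\
R:=G\setminus(L\cup Y),\qquad G^+:=\{v\in G\mid m(v)>0\}.
\end{gather*}
For a second special element $x'$ we write $m'$, $L'$, and so on. We have
$m\ge0$ on $R$ and $G^+\subset R$. Also $G^+\ne\emptyset$, since $\Sigma$ is
complete.

By Theorem \ref{reid}, $x,e$ is a basis of $N\cap\Pi$, and the projection
$y\mapsto\overline y$ to $N_\RR/\Pi$ maps $Y$ bijectively onto the set of
primitive ray generators of the smooth projective toric variety
$B:=D_x\cap D_{x_1}$. Elements of $Y$ span a cone together with $x$ exactly
when their images span a cone of the fan of $B$.

In the triangulation of the face $L$, the only neighbors of $x$ are $x_1$ and
$x_2$, and they are non-adjacent. So $L$ is an edge of $P$, with $x$ in its
interior. We call it a {\em special edge}. No other edge of $P$ contains $x$.

The next two lemmas sharpen \cite[Propositions 3.8 and 3.10]{sato}. For toric
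Fano manifolds, the generators not adjacent to a given one were studied in a
similar way by Casagrande \cite{cas2}.

\begin{lem}\label{edge}
The following hold.
\begin{enumerate}
\item Let $u_1,\ldots,u_r\in G$ satisfy $h(u_1+\cdots+u_r)\ge r$. Then either
$u_1+\cdots+u_r$ is a normal form, or two of the $u_i$ are non-adjacent points
of a special edge.
\item If $u,v,u',v'\in G$ are not collinear and $u+v=u'+v'$, then
$u+v\in G\cup\{0\}$.
\item If $u,v\in G$ are distinct and $u+v=2w$ with $0\ne w\in N$, then $u$ and
$v$ lie on a special edge.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By convexity $h(\sum u_i)=r$. Suppose that the sum is not a normal form,
and let $\rho\neq0$ be the relation equating it with its normal form. Then
$K_X\cdot\rho=0$. Moreover $\rho\in\NE(X)$, as in \cite[Lemma 1.4]{cas1}: a nef
divisor $D=\sum\psi(v)D_v$ is given by a convex function $\psi$ which is linear
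on each cone, and $D\cdot\rho=\sum\psi(u_i)-\psi(\sum u_i)\ge0$. Hence
$\rho=\sum\lambda_xr_x$, where $x$ runs over the special elements and
$\lambda_x\ge0$.

Take a special edge containing some $x$ with $\lambda_x>0$, and order its
lattice points linearly. Let $u$ be the point just before the first such $x$,
and $u'$ the point just after the last one. The only negative coefficient of
$r_x$ is at $x$, so $u$ and $u'$ have positive coefficients in $\rho$. Thus they
are among the $u_i$. They are non-adjacent, because an element of $G$ lies
between them.

(2) Otherwise $h(u+v)=2$. The two sums are different, so one of them, say
$u+v$, is not a normal form. By (1), $u$ and $v$ lie on a special edge $L$. Then
$m(u')+m(v')=-2$, so $u',v'\in L$ as well, a contradiction.

(3) Since $2h(w)\le2$, we have $w\in G$. So the normal form of $u+v$ is $w+w$,
and (1) applies.
\end{proof}

\begin{lem}\label{plane}
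Let $x$ be special.
\begin{enumerate}
\item If $z\in R\setminus\{-x\}$, then $z+x\in G$. In particular, if $z\in R$
and $m(z)=0$, then $z\in\Pi$.
\item $h(y+ce)\ge1+|c|$ for all $y\in Y$ and $c\in\ZZ$.
\item Either $R\subset\Pi$, or $R\subset\RR x+\RR y$ for some $y\in Y$ with
$y-x\in G$. In particular, $R\subset\Pi$ if $G\cap\Pi$ has an element outside
$L\cup\{-x\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The elements $x$ and $z$ are non-adjacent and lie on no common special
edge, so $h(z+x)\le1$ by Lemma \ref{edge} (1). If $m(z)=0$, then $z+x\in L$.

(2) The vectors $y\pm e$ lie outside $\Pi$ and have $m=0$. By (1) they are not
in $L\cup R$. They have the same image as $y$, so they are not in $Y$ either.
Thus $h(y\pm e)\ge2$ while $h(y)=1$, and convexity gives the assertion.

(3) By (1), if we repeatedly add $x$ to an element of $R\setminus\Pi$, we stay
in $R\setminus\Pi$ until we reach $Y$. So if $R\not\subset\Pi$, there is
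$y\in Y$ with $y-x\in G$. Suppose that $z\in R$ lies outside $\RR x+\RR y$.
Lemma \ref{edge} (2), applied to
\[
z+y=(z+x)+(y-x),
\]
gives $z+y\in G$. It is not in $L$, as $m(z+y)\ge0$. It is not in $Y$, for then
$m(z)=0$, so $z\in\Pi$, and $z+y$ would have the same image as $y$. Hence $z+y$
is again an element of $R$ outside $\RR x+\RR y$. Repeating this gives
infinitely many elements of $G$, which is absurd. The last assertion holds
because $\Pi\cap(\RR x+\RR y)=\RR x$.
\end{proof}

We say that $X$ has a {\em non-Fano surface factor} if $X\cong S\times X'$ as a
toric variety, where $S$ is a surface which is not Fano. Here $X'$ may be a
point.

\begin{prop}\label{key}
Suppose that $X$ has no non-Fano surface factor, and let $x$ be special.
\begin{enumerate}
\item $G^+$ is $\{-x\}$, $\{y-x\}$ or $\{-x,\,y-x\}$, where $y\in Y$.
\item $L\cap N=\{x_1,x,x_2\}$.
\item $m$ vanishes on every special edge other than $L$.
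\end{enumerate}
\end{prop}

\begin{proof}
We begin with an observation similar to \cite[Lemma 4.4]{sato}.

\begin{claim}
Every special edge $L'\subset\Pi$ is parallel to $L$.
\end{claim}

Suppose not. Among the three or more lattice points of $L'$, one is outside
$L\cup\{-x\}$. So $R\subset\Pi$ by Lemma \ref{plane} (3), and $R'\subset\Pi$ by
symmetry. Hence $G\setminus\Pi$ lies in $W:=\ker m\cap\ker m'$, which is a
complement of $\Pi$. Let $\sigma_1\subset\Pi$ and $\sigma_2\subset W$ be cones
of $\Sigma$, with relative interior points $s_1$ and $s_2$. A cone of $\Sigma$
containing $s_1+s_2$ is generated by elements of $\Pi\cup W$, so it contains
$s_1$ and $s_2$. Thus $\sigma_1+\sigma_2\in\Sigma$. The generators of a maximal
cone also split the lattice, so $X$ is a product. Its factor in $\Pi$ is not
Fano because of $r_x$. This contradiction proves the Claim.

(1) Suppose first that $R\subset\Pi$. If $z\in G^+\setminus\{-x\}$, two
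applications of Lemma \ref{plane} (1) give $z+x\in R$ and $z+2x\in G$. By Lemma
\ref{edge} (3), $z$ and $z+2x$ lie on a special edge, contrary to the Claim.
Therefore
\begin{equation}\label{flat}
R\subset\Pi\quad\Longrightarrow\quad G^+=\{-x\}.
\end{equation}

Now suppose that $R\not\subset\Pi$, and take $y$ as in Lemma \ref{plane} (3).
Repeatedly adding $x$ to an element of $G^+\setminus\{-x\}$ leads, within $G$,
to $y$ or $-y$. So it suffices to show that neither $y-2x$ nor $-y-x$ is in $G$.
Otherwise one of the relations
\[
y+(y-2x)=2(y-x),\qquad (y-x)+(-y-x)=2(-x)
\]
gives a special edge $L'$ through $y-x$ which spans $\Pi'=\RR x+\RR y$. Let $x'$
be a special element on it. The set $G\cap\Pi'$ has an element outside
$L'\cup\{-x'\}$, namely $x$ in the first case and $y$ in the second. By Lemma
\ref{plane} (3) and \eqref{flat} applied to $x'$, we get $(G^+)'=\{-x'\}$.

Since $L\cap\Pi'=\{x\}$ and $x\notin L'$, we have $m\ge0$ on $L'$. As
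$m(y-x)=1$ and $x'$ is interior to $L'$, it follows that $m(x')>0$. Thus
$-x'\in L\cap\Pi'$, that is, $-x'=x$. But then $m'(x_1)+m'(x_2)=2$, so $x_1$ or
$x_2$ belongs to $(G^+)'=\{x\}$, a contradiction.

(2) Otherwise we may assume that $x+2e\in G$. Take $y-x\in G^+$ with
$y\in Y\cup\{0\}$. Adding these two elements gives $h(y+2e)\le2$, so $y=0$ by
Lemma \ref{plane} (2). Then $x+2e$ and $-x$ lie on a special edge by Lemma
\ref{edge} (3), contrary to the Claim.

(3) Let $L'\ne L$ be special. By (1) and (2), the values of $m$ at its lattice
points $x'_1,x',x'_2$ form an arithmetic progression in $\{-1,0,1\}$. The middle
value is not $-1$, since $x'\notin L$. The values are not all $1$, since
$\#G^+\le2$. If they are $-1,0,1$ in either order, then
$2x'=(x\pm e)+(y-x)=y\pm e$ with $y\in Y\cup\{0\}$. This is impossible, because
$y\pm e$ is primitive. So all three values are $0$.
\end{proof}

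\section{The exceptional special weak Fano 4-folds}\label{fourfolds}

Let $x,e,y,v$ be a basis of $\ZZ^4$, and put $x_1=x+e$, $x_2=x-e$ and $z=y-x$.
The generators $x_1,x,x_2,-x$ define $F_2$. Take the product of $F_2$ with
\begin{itemize}
\item[(a)] $\PP^2$, with generators $y$, $v$ and $w=-y-v$, or
\item[(b)] $F_{|b|}$, with generators $\pm y$, $v$ and $w=by-v$, where
$b\in\{1,0,-1,-2\}$,
\end{itemize}
and blow up $D_{-x}\cap D_y$. The primitive relations of the resulting $4$-fold
are
\[
x_1+x_2=2x,\quad x+(-x)=0,\quad y+(-x)=z,\quad x+z=y,
\]
together with
\[
\begin{array}{ll}
\mbox{(a)}& y+v+w=0,\quad z+v+w=-x;\\[2pt]
\mbox{(b)}& y+(-y)=0,\quad z+(-y)=-x,\quad v+w=by.
\end{array}
\]
In the notation of \cite[Section 4]{sato}, these five varieties are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
case & (a) & $b=1$ & $b=0$ & $b=-1$ & $b=-2$\\ \hline
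notation & $\cZ_{18}$ & $\cZ_{21}$ & $\PP^1\times X_4^0$ & $\cZ_{23}$ &
$\cZ_{25}$\\ \hline
\end{tabular}
\end{center}

\begin{prop}\label{five}
Let $X$ be a smooth toric special weak Fano $4$-fold with no non-Fano surface
factor. If $\#G^+=2$ for some special $x$, then $X$ is one of these five
varieties.
\end{prop}

\begin{proof}
We have $G^+=\{-x,z\}$ with $z=y-x$ and $y\in Y$. Lemma \ref{plane} gives
$R=G^+$, so
\[
G=\{x_1,x,x_2,-x,z\}\cup Y.
\]
By Proposition \ref{key} (3), the lattice points of any special edge $L'\ne L$
lie in $Y$. Moreover $y\notin L'$, since otherwise $m'(x)=0$ would give
$z\in L'$. We use Lemma \ref{edge} (1) in the following form:
\begin{itemize}
\item[($*$)] if $u_1,\ldots,u_r\in G$ do not include both ends of a special
edge and $h(\sum u_i)\ge r$, then $\sum u_i$ is a normal form.
\end{itemize}
As $e$ and $y+e$ are not in $G$, it follows that $x_1$ is adjacent to $-x$ and
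to $z$. So for $c\ge0$ we have the normal forms
\begin{equation}\label{forms}
ce=cx_1+c(-x),\quad ce-x=cx_1+(c+1)(-x),\quad y+e=x_1+z.
\end{equation}
Whenever a multiple $ce$ occurs below, we arrange that $c\ge0$ by exchanging
$x_1$ and $x_2$.

\begin{claim}
Let $v,w\in Y$ have non-adjacent images in the fan of $B$, and suppose that they
are not the ends of a special edge. Then $v+w=0$, or $v+w=u+ce$ with $u\in Y$
and $c\in\{0,1\}$.
\end{claim}

Lifting the normal form of $\overline v+\overline w$, we get
$v+w=u_1+\cdots+u_s+ce$ with $u_j\in Y$. In
\[
(c+1)x+v+w=x+cx_1+u_1+\cdots+u_s,
\]
the right side is a normal form and the left side is not. So $s\le1$ by ($*$).
If $s=1$, then $c\le1$ by Lemma \ref{plane} (2). If $s=0$, then $c=0$ by ($*$)
and \eqref{forms}. This proves the Claim.

Let $w\in Y$ with $\overline w$ and $\overline y$ non-adjacent. If $w+y=u\in Y$,
then $w+z=u+(-x)$, so $u-x\in G^+$ by Lemma \ref{edge} (2). This gives $u=y$ and
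$w=0$, which is absurd. If $w+y=u+e$ with $u\in Y$, then $h(w+y)=2$, so $w$ and
$y$ are adjacent in $\Sigma$ by ($*$). Then $w+2y$ is a normal form, and
$w+2y=u+x_1+z$ contradicts ($*$). By the Claim, therefore, $w=-y$.

Consequently $Y=\{y,v,w\}$ or $Y=\{y,v,w,-y\}$, where now $\overline v$ and
$\overline w$ are the two neighbors of $\overline y$. Write $v+w=by+ce$. If
$\#Y=3$, then $B=\PP^2$ and $b=-1$. If $\#Y=4$, the Claim leaves the
possibilities
\[
v+w=2(-y),\qquad v+w=0,\qquad v+w=\pm y+ce\ \ (c\le1),
\]
the first being the case of a special edge. Suppose that $c\ge1$. Then $v,w$ are
not the ends of a special edge, and either $v+w=y+e$ (if $b=1$) or
$v+w+z=ce-x$ (if $b=-1$). Both contradict ($*$) and \eqref{forms}. So $c=0$, and
$G$ is the set of generators of one of the five varieties.

No primitive collection of that variety spans a cone of $\Sigma$, since its sum
is $0$, a generator, or twice a generator. Thus $\Sigma$ is a subfan of the fan
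of that variety, and the two are equal by completeness.
\end{proof}

The rest of this section justifies what we said in the introduction about the
list in \cite{sato}. It is not used later.

\begin{rem}\label{z26}
In the notation of \cite{sato}, $\cZ_{26}$ has two $K$-trivial extremal
relations, $x_++x_-=2x_0$ and $x_1+x_2=2z_2$. Here $z_2=-x_0$, and $x_1,x_2$ are
adjacent to $x_0$. An element $m$ for $x_0$ as in Definition \ref{special} would
satisfy $0=m(x_1)+m(x_2)=2m(z_2)=2$. So $\cZ_{26}$ is not special.
\end{rem}

\begin{ex}\label{missing}
Let $x,f_1,f_2,f_3$ be a basis of $\ZZ^4$, and put $e=f_1+f_2+f_3$, $x_1=x+e$,
$x_2=x-e$, $z=-x$ and $g=-f_3$. The primitive relations
\[
x_1+x_2=2x,\quad x+z=0,\quad f_3+g=0,\quad f_1+f_2=g+x_1+z
\]
define an $F_2$-bundle over $F_1$, and all four are extremal. The anti-flip of
the last one is a smooth projective $4$-fold. Its primitive relations are the
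first three and
\begin{gather*}
g+x_1+z=f_1+f_2,\qquad f_1+f_2+f_3=x_1+z,\\
f_1+f_2+x=g+x_1,\qquad f_1+f_2+x_2=g+x.
\end{gather*}
Blowing up $D_{x_2}\cap D_z$ adds the generator $-e$ and the primitive relations
\[
x_2+z=-e,\quad x_1+(-e)=x,\quad x+(-e)=x_2,\quad f_1+f_2+(-e)=g.
\]
On both $4$-folds, $-K$ is positive on every primitive relation but
$x_1+x_2=2x$. Both are special, with $m(x)=-1$, $m(f_i)=0$ and $B=F_1$. In
neither case can $G$ be divided into two nonempty parts so that each primitive
collection lies in one part. So they are neither products nor toric bundles,
whereas every $\cZ_i$ is a toric bundle. They are counterexamples to
\cite[Proposition 3.11]{sato}, and with $\cZ_1,\ldots,\cZ_{25}$ they already
make $27$ varieties.
\end{ex}

\section{Deformations of toric special weak Fano manifolds}\label{deform}

\begin{prop}\label{family}
Let $X$ be a smooth toric special weak Fano $d$-fold with no non-Fano surface
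factor. There is a smooth projective family $\cX\to\Delta$ such that
$\cX_0\cong X$ and $\cX_t$ is Fano for $t\ne0$. If $\#G^+=1$ for every special
$x$, then $\cX_t$ is also toric.
\end{prop}

\begin{proof}
For each special $x$, consider the following elements of the Cox ring:
\[
a_x:=T_{x_1},\qquad b_x:=T_{x_2},\qquad \mu_x:=\prod_{z\in G^+}T_z.
\]
By Proposition \ref{key}, the triples $\{a_x,T_x,b_x\}$ are pairwise disjoint,
and no variable in any triple divides any $\mu_{x'}$. Also the divisor of the
character $m$ is $\sum_{z\in G^+}D_z-D_{x_1}-D_x-D_{x_2}$, so
$\deg(a_xb_xT_x)=\deg\mu_x$.

For each special $x$, replace the variable $T_x$ by two variables $p_x$ and
$q_x$, of degrees $\deg(a_xT_x)$ and $\deg(b_xT_x)$. Add a variable $t$ of
degree $0$. In the resulting affine space, let $V$ be defined by the homogeneous
equations
\begin{equation}\label{eqn}
a_xq_x-b_xp_x=t\mu_x\qquad(x\mbox{ special}).
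\end{equation}
Fix an ample class $A$ on $X$, let $V^{ss}$ be the $A$-semistable locus for the
action of $H$, and put
\[
\cX:=V^{ss}/\!/H=\Proj\bigoplus_{n\ge0}\CC[V]_{nA}.
\]
The substitution
\begin{equation}\label{subst}
p_x=a_xT_x,\qquad q_x=b_xT_x
\end{equation}
preserves degrees, and the Cox ring has no nonconstant monomial of degree $0$.
So $\CC[V]_0=\CC[t]$, and $\cX$ is projective over the $t$-line.

\medskip
{\em The central fiber.}
The intersection number of $r_x$ with the degree of a variable is $1$ for
$a_x,b_x$, is $-1$ for $p_x,q_x$, and is $0$ for all the others. As
$A\cdot r_x>0$, every monomial of degree $nA$, $n>0$, involves $a_x$ or $b_x$.
Hence $(a_x,b_x)\ne(0,0)$ on $V^{ss}$ for all $x$. So \eqref{eqn} can be solved
locally for $p_x$ or $q_x$, and $V^{ss}$ is smooth over the $t$-line.

Where all the pairs $(a_x,b_x)$ are nonzero, \eqref{subst} is an equivariant
isomorphism between $\CC^G$ and the fiber $V_0$. In a Cox monomial of degree
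$nA$, $n>0$, the exponents $\alpha,\beta,\gamma$ of $a_x,b_x,T_x$ satisfy
$\alpha+\beta-2\gamma=nA\cdot r_x>0$. So $\gamma\le\alpha+\beta$, and the
monomial comes from one in the new variables. Thus the semistable loci
correspond: $V_0^{ss}=U$ and $\cX_0=X$.

\medskip
{\em Smoothness.}
Let $\Gamma\subset V^{ss}$ be the set of points at which the stabilizer in $H$
is nontrivial, or $p_x=q_x=\mu_x=0$ for some $x$. It is the intersection of
$V^{ss}$ with a union of coordinate subspaces, so it is closed and invariant.
It does not meet $U$. Indeed, $H$ acts freely on $U$, and on $U$ the equations
$p_x=q_x=0$ force $T_x=0$, hence $\mu_x\ne0$, because no element of $G^+$ is
adjacent to $x$.

The image of $\Gamma$ in $\cX$ is closed. By properness, $\Gamma$ has no point
over a small disc $\Delta$ around $0$, to which we now restrict. Then
$V^{ss}\to\cX$ is a principal $H$-bundle, and $\cX\to\Delta$ is smooth. Each
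$D\in\Pic(X)$, viewed as a character of $H$, defines a line bundle $\cL(D)$ on
$\cX$ extending $\mathcal O_X(D)$. Polynomials of degree $D$ are sections of
$\cL(D)$. By \eqref{eqn} and the choice of $\Delta$,
\begin{equation}\label{nozero}
p_x\mbox{ and }q_x\mbox{ have no common zero on }\cX_t\mbox{ for }t\ne0.
\end{equation}

\medskip
{\em The general fiber is Fano.}
Fix an integer $l$ greater than all the $A\cdot r_x$. For each of the finitely
many choices $s=(s_x)$ with $s_x\in\{p_x,q_x\}$, put
\[
A_s:=-nK_X-A-l\sum_x\deg s_x.
\]
Then $A_s\cdot r_x=l-A\cdot r_x>0$ for every special $x$. On the remaining
extremal rays $-K_X$ is positive, so we can fix $n>0$ such that every $A_s$ is
ample on $X$. Ampleness is open, so after shrinking $\Delta$, the bundles
$\cL(A)$ and $\cL(A_s)$ are ample on every fiber.

Let $t\ne0$, and let $C\subset\cX_t$ be an irreducible curve. By \eqref{nozero},
we can choose $s$ so that no $s_x$ vanishes identically on $C$. Then
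\[
\cL(-nK_X-A)\cdot C=\cL(A_s)\cdot C+l\sum_x\cL(\deg s_x)\cdot C>0.
\]
So $\cL(-nK_X-A)$ is nef on $\cX_t$, and $\cL(-K_X)$ is ample there. This bundle
agrees with $-K_{\cX/\Delta}$ on $\cX_0$. The family is differentiably trivial,
so the two have the same first Chern class on $\cX_t$. Hence $-K_{\cX_t}$ is
ample.

\medskip
{\em The toric case.}
Suppose that each $\mu_x$ is a single variable. These variables are distinct.
Indeed, suppose that $G^+=(G^+)'=\{z\}$ with $x\ne x'$. Then $z+x\in G\cup\{0\}$
by Lemma \ref{plane} (1), and $m'(z+x)=1$ by Proposition \ref{key}, so $z+x$ is
a second element of $(G^+)'$.

For $t\ne0$ we may therefore use \eqref{eqn} to eliminate the variables $\mu_x$,
as is done for scrolls in \cite[Section 4]{laface}. The fiber $V_t$ becomes an
affine space on which $H$ acts diagonally. Its semistable locus is invariant
under the coordinate torus, so $\cX_t=V_t^{ss}/H$ is toric.
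\end{proof}

\begin{thm}\label{main}
Let $X$ be a smooth toric special weak Fano $d$-fold.
\begin{enumerate}
\item There is a smooth projective family $\cX\to\Delta$ with $\cX_0\cong X$
whose other fibers are Fano. That is, $X$ is a weakened Fano manifold.
\item Let $d=4$. Suppose that $X$ is none of
$\cZ_{18},\cZ_{21},\cZ_{23},\cZ_{25}$, and is neither $\PP^1\times X_4^0$ nor a
product of two surfaces one of which has degree at most $5$. Then these Fano
fibers can be taken toric.
\end{enumerate}
\end{thm}

\begin{proof}
Write $X=S_1\times\cdots\times S_k\times X'$, where $k\ge0$, the $S_i$ are
non-Fano toric surfaces, and $X'$ has no non-Fano surface factor. The extremal
rays of a product are those of its factors. So, by restricting the elements $m$,
we see that $X'$ is special, Fano or a point. We deform it by Proposition
\ref{family} in the first case, and trivially otherwise.

Each $S_i$ is a weak del Pezzo surface. Hence it is $F_2$ or a blow-up of
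$\PP^2$ in at most eight points, possibly infinitely near
\cite[Section 8.1]{dol}. It deforms to a del Pezzo surface of the same degree:
$F_2$ deforms to $\PP^1\times\PP^1$, and in the other case we move the points
into general position. The product of these families proves (1).

Let $d=4$. If $k\ge1$, then $X$ is a product of two surfaces, and (2) holds
because del Pezzo surfaces of degree at least $6$ are toric. If $k=0$, then
$\#G^+=1$ for every special $x$ by Propositions \ref{key} and \ref{five}, and
(2) follows from Proposition \ref{family}.
\end{proof}

\begin{rem}\label{products}
The products excluded in (2) are not deformation equivalent to toric Fano
manifolds, so they have to be excluded from \cite[Theorem 5.3]{sato} too. This
can be read from the tables of toric Fano $4$-folds (\cite{bat2},
\cite{satofano}; see also \cite[Table 2]{cas2}), which we use only in this
remark. If such a $4$-fold has $b_2\ge6$, then its second Betti number and Euler
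number are
\[
(6,24),\ (6,25),\ (6,30),\ (7,30)\ \mbox{ or }\ (8,36).
\]
A product of toric surfaces with $i$ and $j$ rays has the pair $(i+j-4,\,ij)$.
This is none of the above when $i\ge7$, that is, when the first factor has
degree at most $5$. Finally, $\PP^1\times X_4^0$ has $b_2=5$ and $(-K)^4=304$,
and no toric Fano $4$-fold has these invariants.
\end{rem}

\end{document}
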